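\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Mixed Type Monge-Amp\`ere Equations]
{A Direct Construction of Smooth Solutions to\\
Mixed Type Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Khuri proved that the equation $\det D^2u=K\psi$ in the plane has
$C^\infty$ local solutions if $K$ changes sign to finite order across two
transversal curves and satisfies a differential inequality. We give a short
proof which uses neither Nash-Moser iteration nor regularity theory in
domains with corners. It also shows that the differential inequality can be
omitted.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local solvability of the Monge-Amp\`ere equation
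\begin{equation}\label{MA}
u_{xx}u_{yy}-u_{xy}^2=K(x,y)\,\psi(x,y,u,u_x,u_y),
\end{equation}
where $K$ and $\psi$ are smooth and $\psi>0$. For $\psi=(1+|Du|^2)^2$, it says
that the graph of $u$ has Gaussian curvature $K$. The Darboux equation, which
governs isometric embeddings of surfaces in $\mathbb R^3$, is a close relative.
Both equations change type where $K$ changes sign.

Some hypothesis on $K$ is to be expected, in view of the counterexamples for
equations of this kind in \cite{Khuri} and \cite{LuoWang}. C.-S. Lin
\cite{Lin} treated a clean change of sign across one curve, and Han \cite{Han}
allowed degeneracy of higher order. Two transversal curves were considered by
Han and Khuri \cite{HK1}, and two tangent curves by T.-Y. Lin \cite{TYLin}.
These four papers produce solutions of finite regularity. In \cite{HK2}, Han
and Khuri obtained $C^\infty$ solutions for two transversal curves. Their model
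case is the following.

\begin{thrm}\label{Thm-model}
If $K=x^2-y^2$ and $\psi$ is smooth and positive, then \eqref{MA} has a smooth
solution in a neighborhood of the origin.
\end{thrm}

We will prove it in the following general form.

\begin{thrm}\label{Thm-main}
Let $\psi$ be smooth and positive, and let $K$ be smooth near the origin.
Suppose that the zero set $\Gamma$ of $K$ consists of two smooth curves crossing
transversely at the origin, and that $K$ is positive in one pair of opposite
sectors and negative in the other. Suppose also that
\begin{equation}\label{finite}
|K|\ge c\operatorname{dist}(\cdot,\Gamma)^d\quad\text{in }\{K<0\},
\end{equation}
for some $c>0$ and some integer $d\ge1$. Then \eqref{MA} has a smooth solution
in a neighborhood of the origin.
\end{thrm}

This contains the general theorem of Han and Khuri \cite[Theorem 6.1]{HK2}.
Indeed, their conditions (6.3), (6.4) and (6.6) imply our hypotheses on $K$. We
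do not need their remaining condition on $K$,
\begin{equation}\label{extra}
K_x^2\le C|K_y|\quad\text{in }\{K<0\}.
\end{equation}

The proof in \cite{HK2} first develops a linear theory of mixed type equations.
This involves elliptic regularity in cones, weak solutions and compatibility
conditions for Cauchy problems with a corner, and estimates with a loss of
derivatives. The linearization of \eqref{MA} is then put in a canonical form,
and a Nash-Moser iteration is performed. That linear theory has its own
interest; we neither use it nor reprove it.

Instead, we start from a formal solution and correct it twice, each time by
solving a nonlinear problem by continuation. The first correction solves
\eqref{MA} in the elliptic sectors and is flat at the origin. Once the equation
is solved for $u_{yy}$, it is degenerate elliptic there at every nearby
function, and not only at solutions. In logarithmic coordinates it becomes a
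decaying perturbation of $w_{\theta\theta}=0$ on a strip, so the corner
disappears. The second correction solves \eqref{MA} in the hyperbolic sectors
and is flat on $\Gamma$. Inside these sectors the equation is strictly
hyperbolic. Hence our estimates lose powers of the distance to $\Gamma$ instead
of derivatives, and such a loss is harmless for flat functions.

Several ingredients come from earlier work. Passing from the elliptic to the
hyperbolic sectors is the plan of \cite{HK1} and \cite{HK2}. In \cite{HK1} it is
already carried out for the nonlinear equation, starting from a Taylor
polynomial and using Nash-Moser iteration in each sector. Strip coordinates like
ours appear in \cite{TYLin}. Solving for $u_{yy}$ takes the place of Han's
decomposition of the linearized operator \cite{Han}. Elliptic regularization and
the compactness argument in Lemma \ref{Lem-apriori} follow Kohn and Nirenberg
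\cite{KN1,KN2}. The partial Legendre transform is classical; see \cite{LuoWang}
for a recent use in mixed type problems. For weakly hyperbolic equations,
negative powers of time were used as weights by Oleinik \cite{Oleinik}, and
weights adapted to the zeros of the coefficient $k$ appear in \cite{Nishitani}
and \cite{CNOP}. Our weight is built from the total variation of
$\log(k+\varepsilon)$, the quantity used by Colombini, Jannelli and Spagnolo
\cite{CJS} when $k$ depends only on time. The way in which Lemma
\ref{Lem-weight} combines several values of $\varepsilon$ appears to be new, and
it is what removes \eqref{extra}.

Section \ref{Sec-ell} constructs the first correction. Section \ref{Sec-est}
contains the hyperbolic estimate, and Section \ref{Sec-Cauchy} uses it to
construct the second correction. The proof is completed in Section
\ref{Sec-proof}.

A linear change of variables preserves the form of \eqref{MA} and the hypotheses
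of Theorem \ref{Thm-main}. We therefore assume that $\Gamma$ consists of two
graphs
\begin{equation}\label{curves}
y=\gamma_\pm(x),\qquad \gamma_\pm(0)=0,\quad\gamma_\pm'(0)=\pm1,
\end{equation}
and that $K>0$ between them. A function is \emph{flat} on a set if it vanishes
there with all its derivatives. We use the pointwise notation
$|\phi|_s=\sum_{|\alpha|\le s}|\partial^\alpha\phi|$. We fix a smooth function
$\chi:\mathbb R\to[0,1]$ which is zero on $(-\infty,0]$, positive on
$(0,\infty)$ and equal to $1$ on $[1,\infty)$.

\section{Elliptic Regions}\label{Sec-ell}

The goal of this section is the following result, for which \eqref{finite} is
not needed.

\begin{thrm}\label{Thm-ell}
There is a smooth function $u^1=\frac12x^2+O(|x|^3+|y|^3)$, defined in a full
neighborhood of the origin, which satisfies \eqref{MA} wherever $K\ge0$.
\end{thrm}

The relation $u_{yy}=(u_{xy}^2+K\psi)/u_{xx}$, with $u(x,0)=x^2/2$ and
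$u_y(x,0)=0$, determines a formal power series recursively. By Borel's lemma,
this is the Taylor series of a smooth function $u^0$. Then
$u^0=\frac12x^2+O(|x|^3+|y|^3)$, and $u^0$ satisfies \eqref{MA} up to an error
which is flat at the origin.

In the right sector we use coordinates $(\tau,\theta)$, $|\theta|\le1$, given by
$$x=e^{-\tau},\quad y=m(x)+\theta h(x),\qquad
m=\tfrac12(\gamma_++\gamma_-),\quad h=\tfrac12(\gamma_+-\gamma_-).$$
Note that $h/x$ is smooth and equals $1$ at $x=0$. We have
$\partial_y=h^{-1}\partial_\theta$ and
$X:=\partial_x+(m'+\theta h')\partial_y=-x^{-1}\partial_\tau$. Evaluating the
Hessian in the frame $X,\partial_y$ gives $\det D^2u=Pu_{yy}-Q^2$, where
$$P=X^2u-(m''+\theta h'')u_y,\qquad Q=X(u_y).$$
Put $u=u^0+xh^2w$ and $z=z(w)=(w,w_\tau,w_\theta,w_{\tau\tau},w_{\tau\theta})$.
If $P^0,Q^0$ correspond to $u^0$, then
\begin{gather*}
u_{yy}=u^0_{yy}+xw_{\theta\theta},\qquad
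Q=Q^0-hw_{\tau\theta}+(xh)'w_\theta,\\
P=P^0+x^{-1}h^2w_{\tau\tau}+x\,l(w,w_\tau,w_\theta),
\end{gather*}
where $l$ is a linear form with coefficients smooth in $(x,\theta)$. Thus $u$,
$Du$, $P$ and $Q$ are smooth functions of $(x,\theta,z)$ up to $x=0$. For
$|z|\le1$ we have $P=1+O(x)$ and $Q=O(x)$. Also $K=O(x^2)$, since $K$ vanishes
on two transversal curves. Hence, for small $x$, \eqref{MA} is equivalent to
\begin{equation}\label{strip}
w_{\theta\theta}+F(e^{-\tau},\theta,z(w))=0,\qquad
F(x,\theta,z)=\frac1x\Big(u^0_{yy}-\frac{Q^2+K\psi}{P}\Big).
\end{equation}
By the choice of $u^0$, the function $F(x,\theta,0)$ is flat at $x=0$. Since
$Q^2+K\psi=O(x^2)$, it follows that $F$ is $x$ times a smooth function of
$(x,\theta,z)$. Moreover,
\begin{equation}\label{disc}
F_{w_{\tau\theta}}=\frac{2hQ}{xP},\qquad
F_{w_{\tau\tau}}-\tfrac14F_{w_{\tau\theta}}^2=\frac{h^2K\psi}{x^2P^2}\ge0,
\end{equation}
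with strict inequality if $x>0$ and $|\theta|<1$.

Let $S=\mathbb R\times(-1,1)$, and denote by $\|\cdot\|$ and $\|\cdot\|_s$ the
norms of $L^2(S)$ and $H^s(S)$. Fix $r>0$ such that $\|w\|_{10}\le r$ implies
$|z(w)|\le1$. Let $\tau_0$ be large, to be chosen below, and put
$\varepsilon=e^{-\tau_0/2}$. For $0<\delta\le\varepsilon$ and $0\le\sigma\le1$,
consider the problem
\begin{equation}\label{reg}
w_{\theta\theta}+\delta w_{\tau\tau}+G(\tau,\theta,z(w))=0,\qquad
w\in H^1_0(S),\quad\|w\|_{10}\le r,
\end{equation}
where $G=\sigma\chi(\tau-\tau_0)F(e^{-\tau},\theta,z)$. The function $G$ and each
of its partial derivatives are $O(\omega^2)$, uniformly in $\sigma$ and
$\tau_0$, where
$$\omega=(\tau-\tau_0)_+e^{-\tau/2},\qquad
\sup\omega\le\varepsilon,\quad\|\omega\|=2\varepsilon.$$

Given a solution $w$ of \eqref{reg}, we regard $a=G_{w_{\tau\tau}}$ and
$b=\frac12G_{w_{\tau\theta}}$ as functions on $S$. Then $a\ge b^2$, by
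\eqref{disc} and $0\le\sigma\chi\le1$. Since $H^{10}\subset C^8$, we also have
$|a|_2+|b|_2\le C\omega^2$. We take $\tau_0$ so large that
\begin{equation}\label{small}
|b_\tau|\le\tfrac12,\qquad\delta+\sup|a|+2\sup|b|\le\tfrac12.
\end{equation}
Set $T=\partial_\theta+b\partial_\tau$.

\begin{lemma}\label{Lem-basic}
Let $L=\partial_\theta^2+2b\partial_\tau\partial_\theta+(a+\delta)\partial_\tau^2
+p_1\partial_\tau+p_2\partial_\theta+p_0$, where $|p_i|_1\le M\omega^2$. Then for
$\phi\in H^2(S)\cap H_0^1(S)$,
\begin{gather}
\|\phi\|\le\|(1-\theta^2)^{-1}\phi\|\le4\|T\phi\|,\label{Hardy}\\
\|T\phi\|^2+\delta\|\phi_\tau\|^2\le-\int_S\phi L\phi
+C\|\omega\phi\|\,\|T\phi\|,\label{energy}
\end{gather}
where $C$ depends on $M$ but not on $w$, $\delta$, $\sigma$ or $\tau_0$.
\end{lemma}

\begin{proof}
For \eqref{Hardy} we may assume that $\phi\in C_c^\infty(S)$. With
$g=\theta/(1-\theta^2)$, we have
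$$\frac12\int\frac{\phi^2}{(1-\theta^2)^2}\le\int(g'+gb_\tau)\phi^2
=-2\int g\phi\,T\phi,$$
and the Cauchy-Schwarz inequality gives \eqref{Hardy}. Next, put
$q_2=2b_\tau-p_2$ and $q_1=a_\tau-p_1-bq_2$. Integration by parts yields
\begin{align*}
-\int\phi L\phi={}&\int\big((T\phi)^2+(a-b^2+\delta)\phi_\tau^2\big)\\
&+\int\big(q_2\phi\,T\phi-(p_0+\tfrac12\partial_\tau q_1)\phi^2\big).
\end{align*}
The coefficients in the last integral are $O(\omega^2)$, so \eqref{energy}
follows from \eqref{Hardy}.
\end{proof}

\begin{lemma}\label{Lem-apriori}
If $\tau_0$ is fixed sufficiently large, then every solution of \eqref{reg}
satisfies $\|w\|_{10}\le r/2$. If in addition $\sigma=1$, then $\|w\|_s\le C_s$
for all $s$, with $C_s$ independent of $\delta$.
\end{lemma}

\begin{proof}
For fixed $\delta$ the equation is uniformly elliptic, so $w\in H^s(S)$ for all
$s$. Let $s\ge9$, $\phi=\partial_\tau^sw$ and $E_s=\|T\phi\|$. By the chain
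rule, $\partial_\tau^s[G(\tau,\theta,z(w))]$ is a sum of partial derivatives of
$G$ multiplied by products of components of
$\partial_\tau^{j_1}z,\dots,\partial_\tau^{j_n}z$, where $\sum j_i\le s$. The
terms containing a derivative of $w$ of order greater than $s$ add up to
$$a\phi_{\tau\tau}+2b\phi_{\tau\theta}+(sa_\tau+G_{w_\tau})\phi_\tau
+(2sb_\tau+G_{w_\theta})\phi_\theta.$$
In any other term, at most one factor has $j_i\ge s-4$, because $2(s-4)>s$. The
remaining factors are derivatives of $w$ of order at most $s-3$, and are bounded
pointwise by $C\|w\|_{s-1}$. Therefore $|L\phi|\le C\omega^2(1+|w|_s)$ for an
operator $L$ as in Lemma \ref{Lem-basic}, and
\begin{equation}\label{Es}
E_s^2\le C\|\omega\phi\|\,(1+\|w\|_s+E_s),
\end{equation}
where $C$ depends only on $s$ and a bound for $\|w\|_{s-1}$. By \eqref{Hardy}
and $\partial_\theta=T-b\partial_\tau$, we also have
\begin{equation}\label{tang}
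\|\partial_\tau^sw\|+\|\partial_\tau^{s-1}w_\theta\|\le C(E_s+E_{s-1})
\quad\text{for }s\ge10.
\end{equation}

Since $\|\omega\phi\|\le4\varepsilon E_s$, \eqref{Es} gives
$E_9+E_{10}\le C\varepsilon$ for small $\varepsilon$. The equation gives
$\|w_{\theta\theta}\|_8\le C\varepsilon$, and the boundary condition gives
$\|w\|\le C\|w_{\theta\theta}\|$. With \eqref{tang}, we have bounded $w$ and all
its derivatives of order $10$ by $C\varepsilon$ in $L^2$. Hence
$\|w\|_{10}\le C\varepsilon\le r/2$ if $\tau_0$ is large.

Now fix $\tau_0$ and let $\sigma=1$. Suppose that $s\ge11$ and that
$\|w\|_{s-1}$ and $E_{s-1}$ are bounded independently of $\delta$. Let
$M_s=\max_{|\alpha|=s}\|\partial^\alpha w\|$. Differentiating \eqref{reg} and
using \eqref{small}, we get
$\|\partial^\alpha w_{\theta\theta}\|\le\frac12M_s+C$ for $|\alpha|=s-2$.
Together with \eqref{tang}, this yields
\begin{equation}\label{full}
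\|w\|_s\le C(1+E_s).
\end{equation}
For $\eta>0$, the set $S_\eta=\{(1-\theta^2)\omega\ge\eta\}$ is a compact subset
of $\{\tau>\tau_0,\ |\theta|<1\}$. Near $S_\eta$, the equation is elliptic
uniformly in $\delta$ by \eqref{disc}, and $w$ is bounded in $C^8$. The interior
Schauder estimates \cite[Chapter 6]{GT}, applied to the differentiated equation,
bound every derivative of $w$ on $S_\eta$. Using \eqref{Hardy} outside $S_\eta$,
we obtain $\|\omega\phi\|\le4\eta E_s+C_\eta$. So \eqref{Es} and \eqref{full}
imply
$$E_s^2\le C(4\eta E_s+C_\eta)(1+E_s),$$
with $C$ independent of $\eta$. Taking $\eta$ small, we bound $E_s$ and then
$\|w\|_s$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-ell}]
Fix $\delta$. The set of $\sigma\in[0,1]$ for which \eqref{reg} has a solution
contains $0$, and it is closed by weak compactness. The linearized operator at a
solution has the form in Lemma \ref{Lem-basic}. If $\tau_0$ was chosen large
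enough, it is coercive on $H^1_0$, by \eqref{energy} and
$\|\omega\phi\|\le4\varepsilon\|T\phi\|$. By the Lax-Milgram theorem and elliptic
regularity \cite[Chapter 8]{GT}, it is an isomorphism from $H^{10}\cap H^1_0$ to
$H^8$. Since $\|w\|_{10}\le r/2$, the ordinary implicit function theorem shows
that the set is open. Thus it contains $\sigma=1$. Letting $\delta\to0$ along a
subsequence, we obtain from Lemma \ref{Lem-apriori} a function
$w\in\bigcap_sH^s(S)\cap H^1_0(S)$ which solves \eqref{strip} for
$\tau\ge\tau_0+1$.

We claim that $w=O(e^{-N\tau})$ for every $N$. Write \eqref{strip} as
$\mathcal Lw=-F(e^{-\tau},\theta,0)$, where
$$\mathcal L\phi=\phi_{\theta\theta}
+\Big(\int_0^1F_z(e^{-\tau},\theta,\lambda z(w))\,d\lambda\Big)\cdot z(\phi).$$
This operator is degenerate elliptic by \eqref{disc}, and the coefficients of
$\mathcal L-\partial_\theta^2$ are $O(e^{-\tau})$. Let
$\beta=e^{-N\tau}\cos\theta$. On some half-strip $\{\tau\ge\tau_N\}$ we have
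$\mathcal L\beta\le-\beta/2$ and $\mathcal L\cos\theta<0$. As $F(x,\theta,0)$ is
flat, for large $C$ the functions $\phi=\pm w-C\beta$ satisfy
$\mathcal L\phi\ge0$ in the half-strip and $\phi\le0$ on its boundary. They tend
to zero at infinity. If $\Lambda=\sup(\phi/\cos\theta)$ were positive, then
$\phi-\Lambda\cos\theta$ would have an interior maximum, although
$\mathcal L(\phi-\Lambda\cos\theta)>0$. This proves the claim. The inequality
$\|w\|_{C^j}^2\le C\|w\|_{C^0}\|w\|_{C^{2j}}$ on unit squares shows that all
derivatives of $w$ are $O(e^{-N\tau})$ as well.

There is a linear operator, bounded in every $C^j$ norm, which extends smooth
functions on $[-1,1]$ to smooth functions supported in $[-2,2]$ \cite{Seeley}.
Applying it in $\theta$ preserves the decay of $w$ and its derivatives. Each
differentiation in $x$ or $y$ costs at most a factor $1/x$. Hence $xh^2w$, set
equal to zero for $x\le0$, is smooth near the origin and flat there. The same
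construction after $x\mapsto-x$ gives a correction for the left sector. Adding
both corrections to $u^0$, we obtain $u^1$.
\end{proof}

\section{A Priori Estimates in the Hyperbolic Regions}\label{Sec-est}

In this section and the next, $\Gamma$ is any pair of curves of the form
\eqref{curves}, and we work near the origin in the upper sector. Set
$$D_Y=\{\max(\gamma_+(x),\gamma_-(x))<y\le Y\},\qquad
\frac1t=\frac1{y-\gamma_+(x)}+\frac1{y-\gamma_-(x)}.$$
The function $t$ is smooth in the open sector and comparable to the distance to
$\Gamma$. It satisfies
$$t\le y,\qquad\tfrac12\le t_y\le1,\qquad
|\partial^\alpha t|\le C_\alpha t^{1-|\alpha|}.$$
Let $k$ be smooth near the origin, and suppose that
\begin{equation}\label{k}
k=0\ \text{ on }\Gamma,\qquad k\ge t^d\ \text{ in the upper sector}.
\end{equation}

We record three consequences, valid in $D_{Y_0}$ for a small $Y_0\le1/2$ such
that $k\le1$ there. First,
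\begin{equation}\label{Glaeser}
|Dk|\le C\sqrt{k/t}.
\end{equation}
This is a local form of Glaeser's inequality. Indeed, $k\ge0$ on a ball of
radius $ct$ about the given point, so $0\le k-\varrho|Dk|+C\varrho^2$ for
$0<\varrho\le ct$. As $k\le Ct$, we may take for $\varrho$ a small multiple of
$\sqrt{kt}$.

Second, $k_y$ has fewer than $d$ zeros on each vertical segment. This follows
from Rolle's theorem, since \eqref{k} forces $\partial_y^nk(0)\ne0$ for some
$1\le n\le d$.

Third, call a vector $Z=\partial_y+c\,\partial_x$ \emph{slow} if
$|c|\le2\sqrt k$ at its base point. By \eqref{Glaeser} and the smallness of $k$,
slow vectors satisfy
\begin{equation}\label{slow}
\tfrac14\le Zt\le2,\qquad|Zk|\le C\mu k,\qquad
\text{where }\ \mu=\frac{|k_y|}k+\frac1t.
\end{equation}

\begin{lemma}\label{Lem-weight}
Let $\ell=\log(1/t)$. There is a function $W\in C^1(D_{Y_0})$ such that
$\ell\le W\le C\ell$ and $ZW\le-\mu$ for every slow vector $Z$.
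\end{lemma}

If $\mu\le C/t$, a multiple of $\ell$ will do. This is the case for Theorem
\ref{Thm-model}, where $k$ is $(y-\gamma_+)(y-\gamma_-)$ times a positive smooth
function. So the following proof is needed only for general $K$.

\begin{proof}
For $\varepsilon>0$, let
$$V(x,y,\varepsilon)=\int_y^{Y_0}
\big|\partial_s\log(k(x,s)+\varepsilon)\big|\,ds.$$
The segment of integration splits into at most $d$ intervals inside which
$k_y\ne0$. Hence $0\le V\le d\log(1+1/\varepsilon)$, and $V$ is $C^1$ by
dominated convergence. We have $V_y=-|k_y|/(k+\varepsilon)$ and
$V_\varepsilon\le0$. By \eqref{Glaeser} and $t_y>0$,
$$|V_x|=\Big|\int_y^{Y_0}\operatorname{sgn}(k_y)\,
\partial_s\Big(\frac{k_x}{k+\varepsilon}\Big)ds\Big|
\le2d\sup_{y\le s\le Y_0}\frac{|k_x|}{k+\varepsilon}
\le\frac C{\sqrt{t\varepsilon}}.$$

Define $\nu$ by $k=t^{\nu/2}$. Then $0\le\nu\le2d$, and $|Z\nu|\le C\mu/\ell$ by
\eqref{slow}. For $1\le j\le n:=2d+1$, put
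$$V_j=V(x,y,t^{j/2}),\qquad U_j=\chi(\nu-j+2)V_j.$$
We have $0\le V_j\le C\ell$. Since $Zt>0$ and $V_\varepsilon\le0$,
$$ZV_j\le-\frac{|k_y|}{k+t^{j/2}}+Ct^{(\nu-j-2)/4}.$$
The first term is at most $-|k_y|/(2k)$ if $\nu\le j$, and the second is at most
$C/t$ if $\nu\ge j-2$. At a given point, let $i\in\{1,\dots,n\}$ be such that
$i-1\le\nu<i$. The cutoff in $U_j$ equals $1$ for $j\le i$ and $0$ for
$j\ge i+2$, with zero derivative in both cases. Thus, for a fixed constant
$C_0$,
$$ZU_j\le\begin{cases}
C_0/t&\text{if }j<i,\\
-\mu/2+C_0/t&\text{if }j=i,\\
C_0\mu&\text{if }j=i+1,\\
0&\text{if }j>i+1.
\end{cases}$$
Let $B=2C_0+2$ and $W=\sum_{j=1}^nB^{n+1-j}U_j+B'\ell$. Then
$$ZW\le-B^{n-i}\mu+\frac{nB^nC_0}t-\frac{B'}{4t}\le-\mu,$$
provided that $B'\ge1$ is large enough.
\end{proof}

The estimate we need now follows from a maximum principle along
characteristics.

\begin{lemma}\label{Lem-flat}
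Let $Y\le Y_0$, and let $\kappa\in C^1(D_Y)$ satisfy $|\kappa-k|_1\le k/2$.
Suppose that $\phi\in C^2(D_Y)$ vanishes near $\Gamma$ and that, for every $N$,
\begin{equation}\label{ineq}
|\phi_{yy}-\kappa\phi_{xx}|\le
M\big(\sqrt{k/t}\,|\phi_x|+|\phi_y|+|\phi|\big)+M_Nt^N.
\end{equation}
Then $|\phi|_1\le C_Nt^N$ for every $N$. The constants $C_N$ depend on $M$ and
the sequence $(M_j)$, but not otherwise on $Y$, $\kappa$ or $\phi$.
\end{lemma}

\begin{proof}
Put
$$R_\pm=\phi_y\pm\sqrt\kappa\,\phi_x,\quad
Z_\pm=\partial_y\mp\sqrt\kappa\,\partial_x,\qquad
R_0=\phi,\quad Z_0=\partial_y,$$
and $R=\max_i|R_i|$. The three vector fields are slow, and
$$Z_\pm R_\pm=\phi_{yy}-\kappa\phi_{xx}
\pm\frac{Z_\pm\kappa}{2\kappa}\sqrt\kappa\,\phi_x.$$
By \eqref{slow} and \eqref{ineq}, $|Z_iR_i|\le C_1\mu R+M_Nt^N$ for each $i$.

Let $\lambda\ge C_1+1$. Unless $\phi\equiv0$, the function $e^{\lambda W}R$ has a
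positive maximum at some point of $D_Y$. Choose $i$ with $R=|R_i|$ there. The
direction $-Z_i$ points into $D_Y$, so at this point
$$0\le Z_i|R_i|+\lambda(Z_iW)R\le(C_1-\lambda)\mu R+M_Nt^N\le-R+M_Nt^N.$$
Since $\ell\le W\le C\ell$, taking $N\ge C\lambda$ gives
$t^{-\lambda}R\le e^{\lambda W}R\le M_N$ throughout $D_Y$. Finally,
$|\phi|_1\le Ct^{-d/2}R$, and $\lambda$ may be taken arbitrarily large.
\end{proof}

\section{The Cauchy Problem in the Hyperbolic Regions}\label{Sec-Cauchy}

We now solve a quasilinear equation with vanishing Cauchy data on $\Gamma$.
Write $J\rho=(\rho,\rho_x,\rho_y)$ and consider
\begin{equation}\label{hyp}
\rho_{yy}=a(x,y,J\rho)\rho_{xx}+g(x,y,J\rho)+f(x,y),
\end{equation}
where $a$, $g$ and $f$ are smooth near the origin. We use the classical local
theory of strictly hyperbolic equations \cite[Chapter V]{CH}. It states that if
smooth Cauchy data on an open horizontal interval satisfy $a>0$, then a smooth
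solution exists near each compact subinterval, and that it is unique in each
characteristic triangle based on the interval.

\begin{thrm}\label{Thm-hyp}
Suppose that $k=a(\cdot,0)$ satisfies \eqref{k}, that $f$ is flat on $\Gamma$,
and that in the upper sector
\begin{equation}\label{Levi}
g(\cdot,0)=0,\qquad|g_{\rho_x}(\cdot,0)|\le C|k|_1.
\end{equation}
Then for some $Y_1>0$, \eqref{hyp} has a smooth solution in $D_{Y_1}$ with
$|\rho|_s=O(t^N)$ for all $s$ and $N$.
\end{thrm}

\begin{proof}
For $\varepsilon>0$, replace $f$ by $f_\varepsilon=\chi(t/\varepsilon-1)f$. Call
a smooth solution of the resulting equation in $D_Y$ \emph{admissible} if
$$\rho=0\ \text{ where }t\le\varepsilon,\qquad|\rho|_2\le t^{d+1}.$$
Call a quantity \emph{negligible} if it is bounded by $C_Nt^N$ for every $N$,
with constants independent of $\varepsilon$, of small $Y$, and of the admissible
solution. Thus $f_\varepsilon$ and all its derivatives are negligible.

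\emph{Step 1. For admissible solutions, $|\rho|_s$ is negligible for every $s$.}
Put $\kappa=a(x,y,J\rho)$. Then $|\kappa-k|_1\le C|\rho|_2\le Ctk\le k/2$ for
small $Y$. By \eqref{Glaeser} and \eqref{Levi},
\begin{equation}\label{coeff}
|\kappa_x|+|\rho_{xx}|+|g_{\rho_x}(x,y,\lambda J\rho)|\le C\sqrt{k/t}
\quad\text{for }0\le\lambda\le1.
\end{equation}
As $g(\cdot,0)=0$, the function $\phi=\rho$ satisfies \eqref{ineq}. By Lemma
\ref{Lem-flat}, $|\rho|_1$ is negligible.

Suppose that $|\rho|_s$ is negligible for some $s\ge1$, and let
$\phi=\partial_x^s\rho$. Differentiating the equation and using $g(\cdot,0)=0$
again, we find
\begin{align*}
\phi_{yy}-\kappa\phi_{xx}={}&(s\kappa_x+g_{\rho_x})\phi_x+g_{\rho_y}\phi_y
+\sum_{j=2}^s\binom sj\partial_x^j\kappa\;\partial_x^{s+2-j}\rho\\
&+O(|\rho|_s)+\partial_x^sf_\varepsilon.
\end{align*}
In the sum, the terms with $j<s$ are $O(|\rho|_s)$. The term with $j=s$ is
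bounded by $C(1+|\phi_x|+|\phi_y|)|\rho_{xx}|$, and it occurs only for $s\ge2$,
when $\rho_{xx}$ is negligible. By \eqref{coeff}, $\phi$ satisfies \eqref{ineq}.
Hence $\partial_x^{s+1}\rho$ and $\partial_x^s\rho_y$ are negligible. For
$i+j=s-1$, the equation gives
$$\partial_x^i\partial_y^{j+2}\rho=\kappa\,\partial_x^{i+2}\partial_y^j\rho
+O(|\rho|_s)+\partial_x^i\partial_y^jf_\varepsilon.$$
By induction on $j$, the other derivatives of order $s+1$ are negligible too.

\emph{Step 2. Continuation.}
By Step 1, admissible solutions satisfy $|\rho|_2\le Ct^{d+2}$. Since $t\le y$,
we can fix $Y_1>0$, independent of $\varepsilon$, such that
\begin{equation}\label{improved}
|\rho|_2\le\tfrac12t^{d+1}\quad\text{whenever }Y\le Y_1.
\end{equation}
Let $Y_*$ be the supremum of those $Y\le Y_1$ for which there is an admissible
solution in $D_Y$. It is positive, because $\rho=0$ is admissible for
$Y\le\varepsilon$. By Step 1 and the Arzel\`a-Ascoli theorem, there is an
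admissible solution in $D_{Y_*}$, smooth up to $y=Y_*$.

Suppose that $Y_*<Y_1$. On the top side of $D_{Y_*}$ we have $\kappa>0$. The
local theory therefore continues $\rho$ to a neighborhood of the compact set
$\{y=Y_*,\ t\ge\varepsilon/2\}$. By \eqref{slow}, the backward characteristic
triangle of a point with $t\le\varepsilon$ lies in $\{t\le\varepsilon\}$, where
the Cauchy data and $f_\varepsilon$ vanish. By uniqueness, the continuation
vanishes for $t\le\varepsilon$. So it extends by zero to a solution in $D_Y$ for
some $Y>Y_*$. This solution is admissible if $Y$ is close to $Y_*$, by
\eqref{improved} and the compactness of $D_Y\cap\{t\ge\varepsilon\}$. This
contradiction shows that $Y_*=Y_1$.

Now let $\varepsilon\to0$. By Step 1, a subsequence of the admissible solutions
in $D_{Y_1}$ converges with all derivatives to the required solution.
\end{proof}

\section{Proof of Theorems \ref{Thm-model} and \ref{Thm-main}}\label{Sec-proof}

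It remains to bring \eqref{MA} to the form \eqref{hyp}. If $u_{xx}(0)>0$, then
$(\xi,y)=(u_x,y)$ are local coordinates, and the partial Legendre transform
$v(\xi,y)=x\xi-u$ satisfies
$$v_\xi=x,\qquad v_y=-u_y,\qquad v_{\xi\xi}=\frac1{u_{xx}},\qquad
v_{yy}=-\frac{\det D^2u}{u_{xx}}.$$
The transform is its own inverse. It turns \eqref{MA} into
\begin{equation}\label{Leg}
\begin{gathered}
v_{yy}=A(\xi,y,Jv)\,v_{\xi\xi},\\
A(\xi,y,Jv)=-K(v_\xi,y)\,\psi(v_\xi,y,\xi v_\xi-v,\xi,-v_y).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Let $u^1$ be given by Theorem \ref{Thm-ell}, and let $v^1$ be its transform. The
map $\Phi(x,y)=(u^1_x,y)$ satisfies $\Phi(0)=0$ and $D\Phi(0)=I$. Hence
$\Phi(\Gamma)$ is again of the form \eqref{curves}. For $v=v^1+\rho$, equation
\eqref{Leg} becomes \eqref{hyp} in the variables $(\xi,y)$, with
\begin{gather*}
a=A(\xi,y,Jv^1+J\rho),\qquad k=A(\xi,y,Jv^1),\\
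g=(a-k)v^1_{\xi\xi},\qquad f=kv^1_{\xi\xi}-v^1_{yy}.
\end{gather*}

We check the hypotheses of Theorem \ref{Thm-hyp}. The function $k$ is the product
of $-K\circ\Phi^{-1}$ and a positive smooth function. So \eqref{finite} implies
\eqref{k} near the origin, with $d+1$ in place of $d$. Next, $g(\cdot,0)=0$ and
$$|g_{\rho_\xi}(\cdot,0)|\le C(|K|+|K_x|)\circ\Phi^{-1}\le C|k|_1,$$
which is \eqref{Levi}. Finally, $f$ vanishes on the open set $\Phi(\{K>0\})$,
whose closure contains $\Phi(\Gamma)$. Hence $f$ is flat on $\Phi(\Gamma)$.

Theorem \ref{Thm-hyp} gives a solution $\rho$ in the upper sector and, after the
reflection $y\mapsto-y$, in the lower sector. Set $\rho=0$ elsewhere. Every
derivative of $\rho$ tends to zero faster than any power of the distance to
$\Phi(\Gamma)$, so $\rho$ is smooth in a full neighborhood of the origin. There
$v=v^1+\rho$ solves \eqref{Leg}, with $v_\xi(0)=0$ and $v_{\xi\xi}(0)=1$. Its
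partial Legendre transform is a smooth solution of \eqref{MA} near the origin.
\end{proof}

Theorem \ref{Thm-model} follows, since $x^2-y^2$ satisfies \eqref{finite} with
$d=2$.

\begin{rmrk}
Condition \eqref{extra} depends on the direction $\partial_y$, which $\Phi$ does
not preserve. For example, $K=(x^2-y^2)(x^2+y^4)$ satisfies \eqref{extra}, but
for every small $c\ne0$ the inequality fails with $K_y+cK_x$ in place of $K_y$.
This is why we use Lemma \ref{Lem-weight} even for those $K$ which satisfy
\eqref{extra}.
\end{rmrk}

\end{document}
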